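\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The Complexity of Searching Without Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study searching among $n$ keys of $w$ bits on the practical RAM, which has addition, shifts and Boolean operations but no multiplication. We show that, in the worst case over $w$, static membership takes $\Theta(\sqrt{\log n})$ time in linear or polynomial space. More precisely, it takes $\Theta(\min\{\sqrt{\log n},\log w/\log\log w\})$ time whenever $\log w\ge(\log\log n)^3$. This improves both the lower and the upper bound known since the 1990s. For successor search we give a deterministic dynamic structure with linear space and $O(\sqrt{\log n\log\log n})$ time per operation. The previous bound was $(\log n)^{3/4+o(1)}$.

Cohen, Fiat, Hershcovitch and Kaplan asked where the cost of a multiplication-free search node of fan-out $w/\log w$ lies between $\Omega(\log\log w)$ and $O(\log w)$. We show that it is $\Omega(\sqrt{\log w})$ even with $2^{w^{1-\epsilon}}$ space, and $O(\sqrt{\log w\log\log w})$ with space linear in the fan-out.
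\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ keys, each a word of $w$ bits. A \emph{membership} query asks whether a word $x$ is in $S$. A \emph{successor} query asks for the smallest key that is at least $x$. On a RAM with multiplication both problems are well understood. Membership takes constant time \cite{FKS}. Successor search takes $\Theta(\sqrt{\log n/\log\log n})$ time in the worst case over $w$ \cite{BF,AT}, and its dependence on $w$ and on the space is also known \cite{PT}.

These structures multiply, either to hash or to bring distant bits of a word together. Fredman and Willard \cite{FW} asked what can be done with simpler instructions. The standard model for this question is Miltersen's \emph{practical RAM} \cite{Mil}. The best bounds that we know of in this model are as follows.

\begin{enumerate}
\item Andersson, Miltersen, Riis and Thorup \cite{AMRT} proved that membership takes $\Omega(\sqrt{\log n/\log\log n})$ time with any set of AC$^0$ instructions, and that suitable nonstandard instructions achieve this bound. For the practical RAM, Brodnik, Miltersen and Munro \cite{BMM} obtained $\sqrt{\log n}\,(\log\log n)^{1+o(1)}$ time in linear space.
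\item For successor search, Andersson \cite{And} obtained $O(\sqrt{\log n})$ time with space that is not bounded in terms of $n$. In linear or polynomial space the best bound is $(\log n)^{3/4+o(1)}$, due to Andersson and Thorup \cite{AT}.
\item A \emph{search node} is a successor structure for $w^{\Theta(1)}$ keys. It takes constant time with multiplication \cite{FW}, or with nonstandard AC$^0$ instructions \cite{AMT}. The $\gamma$-nodes of Cohen, Fiat, Hershcovitch and Kaplan \cite{CFHK} search $w/\log w$ keys in $O(\log w)$ practical RAM operations. These authors note that Thorup's work \cite{Tho} gives a lower bound of $\Omega(\log\log w)$, and they ask whether the gap can be closed.
\end{enumerate}

We close the first gap, and reduce the other two to the square root of a double logarithm. See Table~\ref{tab}.

\begin{table}[ht]
\centering
\scalebox{0.85}{\begin{tabular}{|l|l|l|l|l|}
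\hline
Problem & Previous lower & Previous upper & New lower & New upper\\
\hline
Membership & $\sqrt{\log n/\log\log n}$ & $\sqrt{\log n}(\log\log n)^{1+o(1)}$ & $\sqrt{\log n}$ & $\sqrt{\log n}$\\
Successor & $\sqrt{\log n/\log\log n}$ & $(\log n)^{3/4+o(1)}$ & $\sqrt{\log n}$ & $\sqrt{\log n\log\log n}$\\
Search node & $\log\log w$ & $\log w$ & $\sqrt{\log w}$ & $\sqrt{\log w\log\log w}$\\
\hline
\end{tabular}}
\medskip
\caption{Query time on the practical RAM with linear space, up to constant factors. The first two rows give the worst case over $w$.}
\label{tab}
\end{table}

\section{High level overview of the results and their implications}

\noindent{\bf Computation model:} The unit-cost instructions are loads and stores with indirect addressing, comparisons and conditional jumps, addition, subtraction, bitwise Boolean operations, and shifts by variable amounts. A structure has space $s$ if all addresses it uses are below $s$. The word length $w\ge\log n$ is a power of two, and programs may use precomputed constants that depend only on $w$. Logarithms are in base two, and $n$ is sufficiently large.

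\subsection{Main results}

\begin{theorem}\label{thm:lower}
Let $s\ge n$ and $\nu=w/(\log s+\log w)$, with $\nu$ sufficiently large. There is a set of $n$ keys on which every membership structure of space $s$, even a randomized one with error probability $1/3$, has query time
\[
\Omega\left(\min\left\{\sqrt{\log n},\ \frac{\log\nu}{\log\log\nu}\right\}\right).
\]
\end{theorem}

\begin{theorem}\label{thm:member}
Every set of $n$ keys has a static membership structure with $O(n)$ space and $O(\sqrt{\log n})$ worst-case query time. If $\log w\ge(\log\log n)^3$, the query time is $O(\min\{\sqrt{\log n},\log w/\log\log w\})$.
\end{theorem}

By Theorem~\ref{thm:lower}, the last bound is optimal for every polynomial space bound. It is smaller than the $\Omega(\log w)$ time needed to simulate a single multiplication \cite{BMM}.

\begin{theorem}\label{thm:succ}
There is a deterministic structure of $O(n)$ space that supports insertions, deletions and successor queries in $O(\sqrt{\log n\log\log n})$ worst-case time.
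\end{theorem}

A successor query also decides membership. Theorem~\ref{thm:lower} and the upper bound of \cite{BF} therefore show that multiplication speeds up successor search even when time is measured in terms of $n$ alone.

\subsection{Search nodes}

Setting $n=w^{\Theta(1)}$ in the three theorems gives the following.

\begin{corollary}\label{cor}
For every constant $\epsilon>0$, a search node of space at most $2^{w^{1-\epsilon}}$ needs $\Omega(\sqrt{\log w})$ operations per query. With space linear in the number of keys, $O(\sqrt{\log w\log\log w})$ operations suffice for successor queries, and $O(\sqrt{\log w})$ suffice for membership.
\end{corollary}

Thus neither end of the gap in \cite{CFHK} is the answer for nodes of linear size. The lower bound also applies to $\gamma$-nodes, whose index has only $O(1)$ words. Our upper bounds use a larger index.

\subsection{Techniques}

The lower bound follows the plan of \cite{AMRT}: the hard set is a tree of subcubes, and the switching lemma simplifies the computation as we descend. In that plan each instruction costs one level of the tree. We make one level absorb $\Theta(\log\log n)$ instructions. The reason is that a few instructions can bring only a few carries into an address, a locality property also behind the lower bounds of \cite{Mil,BMM}. The main difficulty is that memory words, and the large tables that fit inside a word, may depend on the whole set.

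The membership structure uses the idea from \cite{AMRT} that a hash function which fails to separate keys confines them to a smaller Hamming ball. We implement it with parity formulas evaluated by carry chains. This handles sets of moderate diameter. A general set is reduced to this case by a new method for predicting the bits of a key from its earlier bits.

The successor structure is simpler. It combines signatures \cite{AHNR}, packed B-trees \cite{And}, the blind search argument \cite{FG}, and the fast location of a marked field \cite{BMM}. Both structures use a hash function that shrinks a word by a factor $G$ in $O(\log G+\log\log n)$ operations.

Parameters are local to the section that defines them.

\section{The Lower Bound}\label{sec:lower}

Let $m$ be a large power of two, and put
\[
\tau=\log m,\qquad T=m\tau,\qquad N=2^{41m\tau^2},\qquad D=100m\tau^2 .
\]
Assuming $N\le\nu$, we construct $2^{O(T^2)}$ keys that cannot be searched in $T$ steps.

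\subsection{Paths and cells}

At a constant factor in time, we may assume that there are no subtractions, that shift amounts lie in $[0,w]$, that every jump tests the lowest bit of a register, and that the jumps taken determine the answer. An \emph{algorithm} is such a program together with fixed memory contents and fixed random bits. Runs that stop early are padded with idle steps.

Cut every word into $N$ \emph{cells} of equal length, numbered from the least significant end. The \emph{control value} of a step is its address, its shift amount or the outcome of its jump, if it has one. Since $N\le\nu$, it is a function of cell $0$ of some word. (An illegal value of that cell is read as $0$.) A \emph{path} is a sequence of control values.

A path determines a straight-line program in the query, with one word per step. Each word is a constant, a copy, a Boolean combination of two earlier words, a shift of an earlier word by a fixed amount, or a sum. We regard these words as functions on all queries, including those that do not follow the path.

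Each cell of such a word is a function of at most two earlier cells and, in a sum, of the carry into that cell. In a sum, the two operand cells at each position determine a \emph{status}: generate, propagate or kill. The carry into cell $i$ is $1$ exactly when some cell $j<i$ generates and all cells between them propagate.

We use only queries in which every bit other than the lowest bit of each cell is zero, and identify them with points of $\{0,1\}^N$. A \emph{subcube} fixes some variables and leaves the others \emph{live}. Its \emph{base point} has all live variables equal to $0$.

\begin{definition}
Let $P$ be the path that the base point of a subcube $C$ follows for the first $t$ steps. We call $C$ \emph{$t$-settled} if every cell of every word of $P$, as a function on $C$, has a decision tree of depth at most $D$.
\end{definition}

The whole cube is $0$-settled. If $C$ is $t$-settled and $t\le T$, run the trees of the cells that give the $t$ control values on the base point, and let $Z$ be the set of live variables that they read. Then
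\begin{equation}\label{eq:Z}
|Z|\le TD,\quad\text{and every point of $C$ that is $0$ on $Z$ follows $P$.}
\end{equation}

An \emph{$r$-restriction} independently leaves each variable live with probability $r$, and otherwise gives it a uniform value.

\begin{lemma}\label{lem:switch}
Let $f$ be a CNF or DNF of width $q$, or a function with arbitrary values that has a decision tree of depth $q$. After an $r$-restriction, $f$ has a decision tree of depth at most $D$, except with probability at most $(10rq)^D$.
\end{lemma}
\begin{proof}
The first case is H{\aa}stad's switching lemma \cite{Has}. In the second case, fill in the live variables uniformly. The resulting input is independent of the set of live variables, so its branch meets $D$ of them with probability at most $(rq)^D$. If some branch of the restricted tree meets $D$ live variables, then the filled input does so with probability at least $2^{-D}$. The failure probability is therefore at most $(2rq)^D$.\qed
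\end{proof}

\subsection{Absorbing $\tau$ steps at once}

\begin{lemma}\label{lem:stage}
Let $C$ be a subcube whose set $A$ of live variables has size at least $2^{41\tau^2}$. There is a family of $2^{O(m\tau^2)}$ subcubes of $C$, each with at least $2^{-40\tau^2}|A|$ live variables, with the following property. For every algorithm and every $t\le T-\tau$ for which $C$ is $t$-settled, all but an $m^{-2}$ fraction of the family are $(t+\tau)$-settled.
\end{lemma}

\begin{proof}
Define a random \emph{child} of $C$ as follows. Put each variable of $A$ into a set $B$ independently with probability $p=2^{-30\tau^2}$, and set the variables of $A\setminus B$ to $0$. Then apply $2\tau+1$ successive $r$-restrictions to $B$, with $r=m^{-3}$. Each variable stays live independently, with probability at least $2^{-39\tau^2}$.

Fix an algorithm for which $C$ is $t$-settled, with $P$ and $Z$ as in (\ref{eq:Z}).

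\smallskip\noindent{\bf Step 1: Few continuations matter.}
Call the words of $P$ \emph{old}, and those added by a continuation of at most $\tau$ steps \emph{new}. By induction, a cell or status of the $j$th new step depends on at most $2^j$ old cells and fewer than $2^j$ carries of new sums. A status depends only on carries of earlier steps. On $C$, each cell or status is therefore computed by a \emph{mixed tree}, which reads at most $m$ new carries and then at most $Q=mD$ distinct variables. The mixed tree of an old cell is its decision tree.

Call a branch \emph{thin} if it finds fewer than $2m$ variables equal to $1$. Cut every other branch just after the $2m$th such variable. The pruned tree has at most
\[
2^m(Q+1)^{2m}\le\Lambda:=2^{7m\tau}
\]
leaves. Call a continuation \emph{thin} if each of its control values arises at the end of a thin branch in the tree of the cell that determines it. There are at most $\Lambda^j$ thin continuations of length $j$. Let $\mathcal T$ consist of the pruned trees of all old cells, and of all cells and statuses of thin continuations. Then $|\mathcal T|\le5N\Lambda^\tau$.

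Call $B$ \emph{sparse} if it misses $Z$ and no cut branch in $\mathcal T$ has all of its $2m$ ones in $B$. This fails with probability at most
\[
pTD+5N\Lambda^{\tau+1}p^{2m}\le pTD+5\cdot2^{-11m\tau^2}.
\]
If $B$ is sparse, every point of the child follows $P$ and takes a thin branch in every tree of $\mathcal T$. By induction, its next $\tau$ steps form a thin continuation.

\smallskip\noindent{\bf Step 2: Each continuation simplifies.}
Fix $B$ and a thin continuation of length $\tau$. Process its sums in order, spending two of the $r$-restrictions on each. Suppose that the carries of the earlier new sums already have decision trees of depth $D$. Substituting these into the mixed trees gives depth at most $2Q$ for each status of the current sum.

For $j<i$, the condition that cell $j$ generates and cells $j+1,\dots,i-1$ propagate is then a CNF of width $2Q$. The first restriction gives each of these conditions a decision tree of depth $D$. Each carry is now a DNF of width $D$, and the second restriction gives it a decision tree of depth $D$. When all sums are done, every new cell has depth at most $2Q$. The last restriction reduces this to $D$.

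We have used Lemma~\ref{lem:switch} at most $3\tau N^2$ times. Since $10r\cdot2Q\le1/2$, each use fails with probability at most $2^{-D}$. Over all thin continuations, the failure probability is at most
\[
\Lambda^\tau\cdot3\tau N^2\cdot2^{-D}\le3\tau\,2^{-11m\tau^2}.
\]
Call the child \emph{good} if $B$ is sparse and all cells of all thin continuations have depth at most $D$ on it. A good child is $(t+\tau)$-settled, and the child is good with probability at least $1-m^{-3}$.

\smallskip\noindent{\bf Step 3: One family serves all algorithms.}
When $B$ is sparse, only thin branches are ever used on the child. So the event that the child is good is determined by $Z$, the tree of thin continuations, and the trees in $\mathcal T$. We need to know the values of cells only up to renaming within each tree, because renaming does not affect decision tree depth. These data can be written in $\Gamma=2^{O(m\tau^2)}$ bits, whatever the word length and the memory contents. Hence all algorithms together give at most $2^\Gamma$ different events.

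By Chebyshev's inequality, the child has at least $2^{-40\tau^2}|A|$ live variables with probability at least $1/2$. Draw $\Gamma m^6$ independent children conditioned on this. For a fixed algorithm, each fails to be good with probability at most $2m^{-3}$. By Hoeffding's inequality, more than a $3m^{-3}$ fraction fail with probability at most $e^{-2\Gamma}$. A union bound over the $2^\Gamma$ events gives the family.\qed
\end{proof}

\subsection{The hard set}

\begin{proof}[of Theorem~\ref{thm:lower}]
Starting from the whole cube, apply Lemma~\ref{lem:stage} recursively to depth $m$. The resulting tree has $2^{O(m^2\tau^2)}$ leaves, each with at least $2^{m\tau^2}$ live variables. For each leaf, consider its base point $c$ and the points $c+e_i$ for live $i$. Put into $S$ those of these points that have an even number of ones. Then $|S|=2^{O(T^2)}$, and exactly one of $c$ and $c+e_i$ is in $S$.

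Choose a leaf by a uniform random descent, choose a uniform live variable $i$, and query $c$ or $c+e_i$ with equal probability. For any algorithm, the leaf is $T$-settled with probability at least $1-1/m$. In that case, by (\ref{eq:Z}), the two points follow the same path for $T$ steps, except with probability at most $TD/2^{m\tau^2}$. So an algorithm that stops within $T$ steps errs with probability $1/2-o(1)$. Averaging over the random bits rules out randomized structures as well.

Take $m$ as large as possible subject to $N\le\nu$ and $|S|\le n$, and pad $S$ to size $n$ with words that have an even number of ones. Since $\log N\le41T\log T$, this gives the stated bound on $T$.\qed
\end{proof}

The proof allows any instruction that acts on each cell separately. In particular, the lower bound of Corollary~\ref{cor} still holds if the machine can multiply packed fields of at most $w^{1-\epsilon}$ bits.

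\section{Word Operations and Signatures}\label{sec:sig}

In what follows, \emph{fields} are aligned and their lengths are powers of two. We use three standard operations.
\begin{itemize}
\item \emph{Field OR} replaces every nonzero field by all ones, in $O(1)$ time. Clear the top bit of each field, add $01\cdots1$ to each, OR with the original word, and keep the top bits $t$. For fields of length $f$, the result is $t$ OR $(t-(t\gg(f-1)))$. Field AND is obtained by complementing.
\item \emph{Copying} a field $k$ times, or combining $k$ adjacent fields bitwise, takes $O(\log k)$ time by doubling.
\item \emph{Packing} moves equally long payloads from the low ends of $k$ fields next to each other, keeping their order. It takes $O(\log k)$ time by merging in pairs.
\end{itemize}

The next lemma is an uncertainty principle in the style of Donoho and Stark \cite{DS}. Write $|v|$ for the number of nonzero entries of a vector $v$, and let $\mathrm{GF}(4)=\{0,1,\omega,\omega+1\}$.

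\begin{lemma}\label{lem:unc}
For $B$ a power of two, let $E_B$ be the $(\log B)$-fold tensor power of the map $(a,b)\mapsto(a+b,a+\omega b)$. Every nonzero $v\in\mathrm{GF}(4)^B$ satisfies $|v|\cdot|E_Bv|\ge B$.
\end{lemma}
\begin{proof}
Use induction on $B$, and split $v$ into halves. If only one half $u$ is nonzero, then $|v|=|u|$ and $|E_Bv|=2|E_{B/2}u|$. Otherwise let $u$ be a half with fewer nonzero entries. Then $|v|\ge2|u|$. Also $|E_Bv|\ge|E_{B/2}u|$, because the map on pairs is invertible.\qed
\end{proof}

Let $R$ and $G\ge4$ be powers of two. Let $B$ be the least power of two that is at least $(G(2\log n+1))^2$, and assume $RB\le w$. Cut a word into $R$ \emph{blocks}, and each block into $B$ \emph{symbols} of equal length. Divide the symbols of each block into \emph{groups} of $G$ consecutive symbols.

\begin{lemma}\label{lem:hash}
For any $n$ keys there is a map that assigns three symbols to each group, depending only on the block containing that group, such that any two keys get different outputs in the first block where they differ. The map is evaluated on a whole word in $O(\log B)$ time, using $O(\log B)$ stored words. It can be found deterministically in $(nRB)^{O(1)}$ time.
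\end{lemma}
\begin{proof}
Taking the same bit of each symbol of a block gives a vector in $\{0,1\}^B$. Apply $E_B$ to all these vectors in parallel, storing the two coordinates of each field element in two words. Each of the $\log B$ butterfly levels takes $O(1)$ shifts, masks and XORs. Together with the input, we now have three words. For each of them, choose a random subset of the $B$ symbol positions, and XOR the chosen symbols within each group. This takes $O(\log G)$ time.

The map is linear over $\mathrm{GF}(2)$. For a pair of keys, fix a nonzero vector $v$ in the XOR of their first differing blocks. By Lemma~\ref{lem:unc}, $v$ or $E_Bv$ has at least $\sqrt B$ nonzero entries. So at least $\sqrt B/G\ge2\log n+1$ groups of the three words contain a nonzero bit coming from $v$. Each of them independently gives a nonzero output with probability $1/2$. The expected number of colliding pairs is therefore less than one.

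The vectors $v$ can be extracted by isolating a lowest set bit, in time independent of $w$. The method of conditional expectations then fixes the $3B$ random bits.\qed
\end{proof}

Pad each triple to four symbols and pack the results. This gives the \emph{signature} of a word in $O(\log(RB))$ time. It has $4w/G$ bits and consists of $R$ block signatures in their original order.

\section{Membership in Optimal Time}\label{sec:member}

Put $\tau=\lceil\log\log n\rceil$. Until the end of the section, assume $\log w\ge(\log\log n)^3$.

Our structures are trees with $O(n)$ edges in total. Each edge is named by a node number and a label of $O(\log n)$ bits. We store all edges in one table of Tarjan and Yao \cite{TY}. Such a table holds $O(n)$ keys of $O(\log n)$ bits in $O(n)$ words, and answers lookups in $O(1)$ time without multiplication.

A search ends by comparing the query with the key it has reached, and a missing edge means a negative answer. So it suffices to lead each key to itself.

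\subsection{Sets of small diameter}

\begin{lemma}\label{lem:diam}
Let $\lambda\ge\tau^2$. Let $V$ be a set of at most $n$ strings of length $w/2^\lambda$, with Hamming diameter at most $d$. The members of $V$ can be identified in $O(\lambda+\log d/\log\lambda)$ time with $O(|V|)$ words, apart from $O(\lambda)$ shared constants.
\end{lemma}
\begin{proof}
Let $h$ be the largest power of two not exceeding $\lambda/(4\tau)$, and let $H=h^\tau$. Then $\log H=\Omega(\tau\log\lambda)$.

Consider a tree node holding a subset of diameter $d'\ge1$, and fix a member $c$ of it. A \emph{test} picks each position independently with probability $1/(4d')$, and reports whether the input differs from $c$ at a picked position. Let $x,y$ be members at distance $\delta$. They differ from $c$ in at most $2d'$ positions altogether. The test separates them if exactly one of these positions is picked and $x,y$ differ there. So it separates them with probability between $\delta/(8d')$ and $1/4$.

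If $\delta\ge d'/H$, the parity of $H$ independent tests separates $x$ and $y$ with probability at least $(1-e^{-1/4})/2>1/10$. Hence some choice of $k=O(\log n)$ such parities separates all pairs at distance at least $d'/H$. We take $k$ to be a power of two. The values of these parities label the children of the node. There are at least two children, and each has diameter less than $d'/H$. So the tree has $O(|V|)$ nodes and height at most $1+\log d/\log H$.

It remains to compute a label in $O(\tau)$ time. The parity of $h$ bits, or its negation, is an OR of $2^{h-1}$ ANDs of $h$ literals. Iterating this gives a formula of depth $2\tau$ for the parity of $H$ tests. It has at most $2^{2h\tau}\le2^{\lambda/2}$ leaves, and all gates in a layer have the same fan-in, a power of two. The $k$ formulas together have at most $2^\lambda$ leaves.

At the start of the query, make $2^\lambda$ copies of the input, one per leaf. A node stores one word with copies of $c$ and one word with the positions picked by each leaf's test. An XOR, an AND and a field OR evaluate all tests, and a fixed mask negates the appropriate leaves. Each layer of gates is one field OR or field AND. Finally, packing the $k$ results takes $O(\tau)$ time.\qed
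\end{proof}

Taking $d=w$ will give the bound $O(\log w/\log\log w)$. For long words we must first reduce the diameter. Put
\[
T=\lceil\sqrt{\log n}\,\rceil,\qquad g=T\tau,\qquad K=2^g .
\]
With $\lambda=T$, Lemma~\ref{lem:diam} handles diameter $K^{O(1)}$ in $O(T)$ time. In the next three subsections we assume $\log w>6g$.

\subsection{A row of processors}

View a word as $2^T$ \emph{lanes} of $w/2^T$ bits, and cut each lane into \emph{cells} of $K^5$ bits. We simulate a row of processors, numbered from the least significant end. Processor $i$ owns cell $i$ of every lane. It has $(\log n)^{O(1)}$ state bits, each stored in its own lane and repeated throughout the cell.

In a \emph{round}, every processor computes a new state. Each new bit is obtained in one of two ways.
\begin{itemize}
\item A \emph{lookup} applies an arbitrary function, which may depend on the processor, to at most $5g$ of its state bits.
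\item A \emph{scan} uses two state bits, called generate and propagate. It returns $1$ if some earlier processor generates and all processors in between propagate.
\end{itemize}
The \emph{wiring}, which says which state bits feed each new bit, is the same for all processors.

\begin{lemma}\label{lem:round}
A round takes $O(\tau)$ time. It needs $O(1)$ words for its lookup tables, and $O(\tau)$ constants that depend only on the wiring.
\end{lemma}
\begin{proof}
Any fixed rearrangement of $P=(\log n)^{O(1)}$ lanes, with repetitions allowed, takes $O(\tau)$ time. Copy the $P$ lanes $P$ times, keep the wanted lane in each copy, OR together the lanes of each copy, and pack. There is room for this because $P^2\le2^T$.

For lookups, bring together the input lanes of each new bit. XOR them with a constant so that position $a$ of a cell is $1$ in the $b$th input lane exactly when the $b$th input equals the $b$th bit of $a$. After we AND these lanes, only the position encoding the input survives. AND with the tables and take a field OR over each cell.

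For scans, add the lanes (generate OR propagate) and (generate), after clearing the last cell of each lane. The carry into each cell is the required bit. It can be read off the lowest bit of the sum, and spread by a field OR.\qed
\end{proof}

A processor can select the first marked item among $(\log n)^{O(1)}$ items of its state in $O(1)$ rounds, using a tree of lookups of fan-in $g$. Also, $O(\log n)$ state bits of one processor can be packed into an edge label in $O(\tau)$ time.

We load the row as follows. Compute the signature of the query with $R=1$ and $G=2^{T+2}$. It fills one lane, and distinct keys have distinct signatures. Give each processor one bit of its cell, at a position chosen at random in advance. Two signatures at distance $\delta$ give the same bits with probability at most $e^{-\delta/K^5}$. So we can fix the positions in such a way that keys giving the same bits have signatures within distance $3K^5\ln n$.

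Fewer than $n$ processors suffice to distinguish the bit strings that arise from keys. Keep $N<2n$ processors including these, with $N$ a power of two. The other processors only propagate. Let $\pi(x)\in\{0,1\}^N$ be the string held by the kept processors. Our next task is to identify $\pi(x)$ within $\pi(S)$.

\subsection{Shrinking the set}

The \emph{segments} are the dyadic intervals of the $N$ positions. They form a binary tree with $\Delta\le2^{\tau+1}$ levels. Let $V\subseteq\pi(S)$. The \emph{count} of a pattern on an interval is the number of strings of $V$ that have this pattern there. A pattern is \emph{heavy} if its count is at least $|V|/K$, and \emph{light} otherwise. A string $z\in V$ is a \emph{mosaic} if the positions can be split into at most $K^4$ parts, each of which is a single position or a segment on which $z$ is heavy.

\begin{lemma}\label{lem:shrink}
In $O(1)$ rounds we can compute a label of $O(\log n)$ bits such that one special label is given only to mosaics, and every other label is given to fewer than $|V|/K$ strings of $V$.
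\end{lemma}
\begin{proof}
Call a segment \emph{critical} for $z$ if $z$ is light on it but not on any of its children. On a given segment, at most $K^2$ patterns can be critical: each is a single bit or a pair of heavy patterns. For every segment that has such patterns, choose one uniformly and independently. A string \emph{passes} at the segment if it has the chosen pattern there. Fewer than $|V|/K$ strings pass at any one segment.

A string with at least $K^3$ critical segments passes nowhere with probability at most $(1-K^{-2})^{K^3}<1/n$. Fix the choices so that every such string passes somewhere. A string that passes nowhere then has fewer than $K^3\Delta$ light segments, since each of them contains a critical one. Its maximal heavy segments and its light single positions show that it is a mosaic.

The label names the first passing segment on the lowest level that has one. It is the special label if there is none. We treat all levels in parallel. One scan tells the last processor of each segment whether the segment has a mismatch. A second scan finds the first passing segment of the level. Further parallel scans send the number of that segment to the last processor, which selects the lowest level.\qed
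\end{proof}

\subsection{Predicting a mosaic}

\begin{lemma}\label{lem:predict}
For every $V$ there is an injective map $\rho:\{0,1\}^N\to\{0,1\}^N$, computable in $O(\log g)$ rounds, such that $\rho(z)$ has $K^{O(1)}$ ones for every mosaic $z\in V$.
\end{lemma}
\begin{proof}
We predict each bit of $z$ from the earlier bits, and let $\rho(z)$ mark the mistakes. Such a map is injective, since $z$ can be recovered from it bit by bit.

A pattern has \emph{class} $j$ if its count lies in $(|V|2^{-j-1},|V|2^{-j}]$. Heavy patterns have class at most $g$, and a segment has fewer than $2^{j+1}$ patterns of class $j$. Let $u_0$ be the least power of two greater than $g$, put $u_i=u_0/2^i$, and define $k$ by $\tau\le u_k<2\tau$.

\smallskip\noindent{\bf Step 1: Predictors.}
There is a \emph{predictor} for each segment $I$, each class $j\le g$ and each $e\le2^{u_k}$. It works in phases $i=0,\dots,k-1$. At the start of phase $i$ it has a position $p_i$ and a list $L_i$ of at most $2^{u_i}$ patterns on $I$. Initially $p_0$ is the first position of $I$, and $L_0$ consists of all patterns of class $j$.

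An interval within $I$ is \emph{telling} for $c\in L_i$ if at most $2^{u_i/2}$ members of $L_i$ agree with $c$ on it. Starting at $p_i$, take the shortest nonempty interval that is telling for some member which does not yet own an interval, and make one such member its owner. Repeat from the next position until no such interval exists. This assignment depends only on $L_i$ and $p_i$.

The predictor finds the first of these intervals on which $z$ agrees with the owner. The list $L_{i+1}$ consists of the members that agree with the owner on that interval, and $p_{i+1}$ is the position following it. If there is no such interval, the predictor stays silent. After the last phase, it predicts the bits from $p_k$ to the end of $I$ according to the $e$th member of $L_k$, if there is one. It retires after its first mistake.

At each position we follow an active predictor whose segment is largest, breaking ties in a fixed way. If no predictor is active, we predict $0$.

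\smallskip\noindent{\bf Step 2: Implementation.}
Each triple consisting of a level, a class $j$ and an index $e$ gets its own state bits. There are $(\log n)^{O(1)}$ such triples. Before phase $i$, a processor has a flag saying whether it lies at or after $p_i$ in its segment. If it does, it also has the list indices of the owners found in the earlier phases. These indices take fewer than $2u_0\le4g$ bits, and they determine $L_i$ and $p_i$.

Lookups therefore tell the processor whether it begins or ends an assigned interval, the index of the owner, and the owner's bit at its position. One scan checks all assigned intervals for mismatches. A second scan finds the first matching interval of each segment. Then $u_i$ parallel scans send the index of its owner to the later processors of the segment. So a phase takes $O(1)$ rounds.

Making the predictions, detecting earlier mistakes and selecting a predictor take $O(1)$ more rounds. The prediction at a position depends only on earlier bits of $z$.

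\smallskip\noindent{\bf Step 3: Counting mistakes.}
A \emph{tile} is the whole range $[p_k,\text{end of }I]$ of a predictor that makes no mistake on $z$. Let $M(j)$ be the least number such that every segment on which $z$ has class at most $j$ can be split into at most $M(j)$ tiles and single positions. Put $M(j)=0$ for $j<0$.

Suppose that $z$ has a pattern $c$ of class $j\le g$ on $I$, and follow the predictors for $I$ and $j$. The pattern $c$ stays in every list. Consider the part of $I$ consumed by phase $i$. It runs from $p_i$ through the first matching interval, or to the end of $I$ if no interval matches.

An interval owned by $c$ would match. So $c$ owned no interval at the time when each interval in this part was chosen. By the choice of shortest intervals, each of them, with its last position removed, is empty or not telling for $c$. If no interval matches, the same holds for the unassigned remainder of $I$. The part thus consists of at most $2^{u_i}$ single positions and at most $2^{u_i}+1$ intervals that are not telling for $c$.

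On such an interval, more than $2^{u_i/2}$ patterns of class $j$ agree with $c$. The count of $z$ there exceeds $|V|2^{u_i/2-j-1}$. Hence $z$ has class at most $j-u_i/2$ on each of the at most $2\Delta$ segments into which the interval splits. If all phases succeed, the rest of $I$ is a tile for the right choice of $e$. Writing $a=1+\sum_{i<k}2^{u_i}=K^{O(1)}$, and using $u_i\ge2\tau$ for $i<k$, we get
\[
M(j)\le a+\sum_{i<k}2^{u_i+2}\Delta\,M(j-u_i/2)\le a+\sum_{i<k}2^{2u_i}M(j-u_i/2).
\]
Since $\sum_{i<k}2^{-u_i}\le1/2$, induction gives $M(j)\le2a\cdot64^j$. A mosaic therefore splits into at most $K^4M(g)=K^{O(1)}$ tiles and single positions.

Throughout a tile of segment $I$, a correct predictor of $I$ is active. So every mistake in the tile is made by a predictor of $I$ or of an ancestor of $I$, and that predictor then retires. There are only $(\log n)^{O(1)}$ such predictors. The total number of mistakes is $K^{O(1)}$.\qed
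\end{proof}

\subsection{The complete structure}

\begin{proof}[of Theorem~\ref{thm:member}]
First suppose that $\log w>6g$. Starting with $V=\pi(S)$, apply Lemma~\ref{lem:shrink} recursively to the strings with each ordinary label. This gives a tree with $O(n)$ nodes and height $O(\log n/g)$. Each level costs $O(\tau)$ time, for a total of $O(T)$.

A search leaves this tree at a single string or at a set of mosaics. If that set has fewer than $\log n$ members, use binary search. Otherwise apply Lemma~\ref{lem:predict}, which takes $O(\tau\log g)$ time. Its $O(\log g)$ words of tables are charged to the members of the set. The images under $\rho$ are distinct, fit in one lane, and have diameter $K^{O(1)}$. So Lemma~\ref{lem:diam} with $\lambda=T$ identifies $\pi(x)$ in $O(T+g/\log T)=O(T)$ time.

The keys with this value of $\pi$ have signatures of diameter $K^{O(1)}$. A second use of Lemma~\ref{lem:diam} identifies the key. The total time is $O(T)$, which in this case is also $O(\log w/\log\log w)$. The space is $O(n)$.

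Next suppose that $(\log\log n)^3\le\log w\le6g$. Take $\lambda=\lceil\log w/\log\log w\rceil$, compute signatures with $R=1$ and $G=2^{\lambda+2}$, and apply Lemma~\ref{lem:diam} with $d=w$. The time is $O(\log w/\log\log w)$, which in this case is $O(T)$.

Finally, for $\log w<(\log\log n)^3$, use two-level hashing \cite{FKS} with multiply-shift functions \cite{DHKP}. Two $w$-bit words can be multiplied in $(\log w)^{1+o(1)}$ time on the practical RAM \cite{BMM}, and here this is $O(\sqrt{\log n})$.\qed
\end{proof}

\section{Successor Search}\label{sec:succ}

We use the following theorem of Andersson and Thorup \cite{AT}. Suppose that a static search structure on $d$ keys can be built in $O(d^{k-1})$ time and space, for a constant $k\ge2$, and has query time $q(d)$. Then there is a dynamic structure of linear space whose worst-case time per operation satisfies $t(n)\le t(n^{1-1/k})+O(q(n))$. The reduction is deterministic and uses only practical RAM instructions.

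Put $\lambda=\lceil\sqrt{\log n\log\log n}\,\rceil$ and $L=2^\lambda$. It suffices to build, deterministically and in $n^{O(1)}$ time, a static structure that finds the rank of a query in $O(\lambda)$ time. The recurrence then sums to $O(\lambda)$.

\subsection{Short keys}

\begin{lemma}\label{lem:short}
Let $b\le w$ be a power of two with $2\le b\le w/(4L^2)$ or $b=(\log n)^{O(1)}$. For at most $n$ keys of $b$ bits, a structure that finds ranks in $O(\lambda)$ time can be built deterministically in $n^{O(1)}$ time.
\end{lemma}
\begin{proof}
In the first case, use a complete $L$-ary search tree in heap order. A node has splitters $0=p_0\le\dots\le p_{L-1}$, padded with the value $2^b$, and we need the last $j$ with $p_j\le x$. Use $\lambda$ \emph{runs} of $2L$ fields, each field having $2b$ bits. The node stores its splitters in the first $L$ fields of every run. At the start of the query, copy $2^{b+1}+x$ into the same fields in $O(\lambda)$ time.

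One subtraction sets bit $b+1$ of field $j$ exactly when $p_j\le x$. A shift and Boolean operations keep only the last such flag in each run. In run $i$, erase the flag unless bit $i$ of $j$ is $1$. A field OR over the runs now gives the bits of $j$, and we pack them in $O(\log\lambda)$ time. The total time is $O(\lambda+(\log n/\lambda)\log\lambda)=O(\lambda)$.

In the second case, use an $x$-fast trie \cite{Wil}. Store each level in a table of polynomial size, addressed by an injective multiply-shift function. Such a function can be found deterministically in polynomial time \cite{Ram}. A query performs $O(\log b)$ multiplications of $b$-bit numbers. By \cite{BMM}, these take $(\log b)^{2+o(1)}=O(\lambda)$ time in total.\qed
\end{proof}

\subsection{Reducing to one block}

\begin{proof}[of Theorem~\ref{thm:succ}]
We cut words into $R=n^{O(1)}$ blocks that are short enough for Lemma~\ref{lem:short}. Let $j$ be the largest number of leading blocks that the query $x$ shares with a key. Suppose that we have found $j$ and such a key $y$. If $j=R$, then $x=y$. Otherwise the keys sharing these $j$ blocks form a range of $S$, and none of them agrees with $x$ on block $j+1$. The rank of that block of $x$ among the corresponding blocks of these keys determines the rank of $x$. We store a structure from Lemma~\ref{lem:short} for every pair $(y,j)$. It remains to find $y$ and $j$. Let $C$ be a sufficiently large constant.

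\smallskip\noindent{\bf Long words: $\log w\ge C\lambda$.}
Take $R=4L^2$ and $G=16L^2$ in Lemma~\ref{lem:hash}. Then $RB=2^{O(\lambda)}\le w$. Blocks and signatures both have $w/(4L^2)$ bits, and a signature is computed in $O(\lambda)$ time. Use Lemma~\ref{lem:short} to find the two neighbors of the signature of $x$ among the signatures of the keys.

Let $y^*$ be a key sharing $j$ leading blocks with $x$. Its signature shares $j$ leading blocks with the signature of $x$, so the same holds for one of the two neighbors, say that of the key $y$. Then $y$ and $y^*$ have the same first $j$ block signatures. By Lemma~\ref{lem:hash} they have the same first $j$ blocks. So we compare $x$ with both neighboring keys, by binary search over the blocks, and keep the longer match. This takes $O(\log R)=O(\lambda)$ time.

All masks and tables in this case are built with $n^{O(1)}$ word operations, however large $w$ is.

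\smallskip\noindent{\bf Short words: $\log w<C\lambda$.}
Here $w\le n$. Put $f=3\lceil\log n\rceil+1$, and let $G$ be the least power of two greater than $f$. The corresponding $B$ is $(\log n)^{O(1)}$. If $w\le B$, Lemma~\ref{lem:short} applies directly. Otherwise take $R=w/B$, so that symbols are single bits.

Give each output bit of Lemma~\ref{lem:hash} a vector of $f$ bits. The \emph{fingerprint} of the first $i$ blocks is the XOR of the vectors of the output bits in these blocks that equal $1$. We want distinct $i$-block prefixes of keys to have distinct fingerprints, for every $i$. This asks that at most $n^2w\le n^3$ nonzero linear forms in the vectors be nonzero. A random choice of one coordinate of the vectors makes each form nonzero with probability $1/2$. By conditional expectations, we can fix the $f$ coordinates in turn so that each halves the number of forms still equal to zero.

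All fingerprints of $x$ are computed in $O(\log w)$ time. Spread each of the three output bits of a group over that group, AND with the stored vectors, and XOR the three words. Then form prefix XORs over the groups, from the most significant end, by doubling.

A table of polynomial size maps $i$ and a fingerprint to a key with that fingerprint, if there is one. Comparing the first $i$ blocks of this key with those of $x$ decides, in $O(1)$ time, whether any key shares $i$ blocks with $x$. Binary search on $i$ finds $y$ and $j$ in $O(\log w)=O(\lambda)$ time.\qed
\end{proof}

\section{Open Issues}

\begin{enumerate}
\item For successor search, a factor of $\sqrt{\log\log n}$ remains between Theorems~\ref{thm:lower} and~\ref{thm:succ}. The method of Section~\ref{sec:member} relies on the whole query being a key, and we have not extended it to queries that share only a prefix with one.
\item The structure of Theorem~\ref{thm:member} is static. Can it support updates in $O(\sqrt{\log n})$ time?
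\item With an index of $O(1)$ words and $O(1)$ probes to the keys, as in a $\gamma$-node, the cost of searching $w/\log w$ keys now lies between $\Omega(\sqrt{\log w})$ and $O(\log w)$. Does such a small index force a larger lower bound?
\end{enumerate}

\end{document}
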